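\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hreg}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\Xreg}{X^{\mathrm{reg}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\irrep}{\textsf{Irrep}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{On the Calogero--Moser space of a complex reflection group:
orbits and infinite transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Calogero--Moser space of a complex reflection group $W$ carries two
families of algebraic Hamiltonian flows. We prove that, for every $W$ and every
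parameter, the group generated by these flows has finitely many orbits and acts
infinitely transitively on the complement of a closed subset of codimension at
least two. For symmetric groups, infinite transitivity was conjectured by
Berest, Eshmatov and Eshmatov and proved by Kuyumzhiyan. We also show that the
Berest--Wilson transitivity theorem does not extend to all $W$: for generic
parameters it holds for $G_4$, but for $G_{16}$ there are smooth points fixed by
every flow.
\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a finite complex reflection group acting on a vector space $\h$.
Etingof and Ginzburg \cite{EG} attach to $W$ a family of affine Poisson
varieties $X_c$, the Calogero--Moser spaces. The rings $\C[\h]^W$ and
$\C[\h^*]^W$ give two integrable systems on $X_c$, whose flows generate a group
$G$ of automorphisms. When $W=S_n$ and $c\neq0$, Berest and Wilson \cite{BW}
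showed that the action is transitive, a fact which underlies their
classification of the right ideals of the Weyl algebra. Berest, Eshmatov and
Eshmatov \cite{BEE} proved that it is doubly transitive and conjectured that it
is $k$--transitive for every $k$. This was proved by Kuyumzhiyan \cite{Ku}. An
analogue of the Berest--Wilson theorem for the smooth spaces attached to
$G(m,1,n)$ was obtained in \cite{CEET}. These results use a description of $X_c$
by matrices, which is not available for a general reflection group.

The purpose of this paper is to decide whether transitivity and infinite
transitivity hold for arbitrary $W$ and $c$. The space $X_c$ is usually
singular, so the natural questions concern its symplectic leaves, and in
particular its smooth locus. Theorem \ref{mainthm} shows that there are always
finitely many orbits and that $G$ is always infinitely transitive on the dense
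one. Theorem \ref{generic} shows that the dense orbit can nevertheless be
smaller than the smooth locus. As an application, we show that $\C[\h]^W$ and
$\C[\h^*]^W$ always generate $\C[X_c]$ as a Poisson algebra away from
codimension two (see Corollary \ref{wallach}).

\section{The rational Cherednik algebra}
\subsection{}
We begin by fixing notation and listing the known results that we need. Let
$n=\dim\h\ge1$ and let $S$ be the set of reflections in $W$. For $s\in S$, choose
$\alpha_s\in\h^*$ and $\alpha_s^\vee\in\h$ spanning the images of $s-1$, with
$\alpha_s(\alpha_s^\vee)=2$. Let $c:S\to\C$ be invariant under conjugation. Let
$\mathbf H$ be the quotient of $\C[t]\otimes (T(\h\oplus\h^*)*W)$ by the relations
$$[x,x']=[y,y']=0,\qquad
[y,x]=t\,x(y)-\sum_{s\in S}c(s)\alpha_s(y)x(\alpha_s^\vee)s$$
for $x,x'\in\h^*$ and $y,y'\in\h$. Put $H=\mathbf H/t\mathbf H$, so that
$H\cong\C[\h]\otimes\C W\otimes\C[\h^*]$ as a vector space. Let $Z$ be the centre
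of $H$. The \emph{Calogero--Moser space} is $X=X_c=\Spec Z$. We write $\m_z$ for
the maximal ideal of $z\in X$.

Dividing commutators in $\mathbf H$ by $t$ and then setting $t=0$ gives a Poisson
bracket on $Z$. We grade $\mathbf H$ by putting $\h^*$ in degree $1$, $\h$ in
degree $-1$, and $t$ and $W$ in degree $0$. Then $Z$ is graded and the bracket
has degree $0$.

\subsection{}\label{basic}
Put $P=\C[\h]^W$, $Q=\C[\h^*]^W$ and $e=|W|^{-1}\sum_{w\in W}w$. By \cite{EG}, the
ring $Z$ is a finitely-generated normal domain of dimension $2n$, multiplication
by $e$ is an isomorphism $Z\to eHe$, and $H$ is a finite $Z$--module and a ring
of finite global dimension. By \cite[Proposition 4.15]{EG} and
\cite[Proposition 3.6]{Go}, $Z$ contains $P\otimes Q$ and is free of rank $|W|$
over it. So there is a finite flat morphism
$$\Upsilon=(p,q):X\to\h/W\times\h^*/W.$$

By \cite[Sections 3 and 7]{BG}, $X$ has finitely many symplectic leaves. They
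are smooth and locally closed, and the smooth locus of $X$ is one of them. Two
points lie in the same leaf if and only if their maximal ideals contain the same
Poisson ideals.

We write $W_v$ for the stabiliser of a point $v$ of $\h$ or $\h^*$. Such
subgroups are called \emph{parabolic}. An invariant Hermitian form shows that
$\h$ and $\h^*$ give the same subgroups, and that a parabolic subgroup $W'$ is
the pointwise stabiliser both of $\h^{W'}$ and of $(\h^*)^{W'}$. Let
$Y_{W'}\subset\h/W$ and $Y^*_{W'}\subset\h^*/W$ be the images of these two
subspaces. They are closed and irreducible, of dimension $\dim\h^{W'}$.

\subsection{The Dunkl representation}\label{dunkl}
Let $\hreg$ be the set of points of $\h$ with trivial stabiliser, and put
$\Xreg=p^{-1}(\hreg/W)$. The Dunkl representation at $t=0$
\cite[Section 4]{EG} identifies the localisation of $H$ to $\hreg$ with
$\C[\hreg\times\h^*]*W$. It is the identity on $\C[\hreg]*W$, and it sends
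$y\in\h$ to the linear function $y$ on $\h^*$ plus an element of $\C[\hreg]*W$.
Taking centres gives
$$\Xreg\cong(\hreg\times\h^*)/W,$$
with $p$ induced by the first projection. If $f\in Q$ is a homogeneous
polynomial of degree $d$, then it becomes a function of the form
$$(b,\eta)\mapsto f(\eta)+(\text{terms of degree less than $d$ in }\eta).$$

\subsection{Standard modules}\label{standard}
For $\tau\in\irrep(W)$, put $M(\tau)=H\otimes_{\C[\h^*]*W}\tau$, where $\h$ acts
on $\tau$ by zero. This is a graded module, equal to $\C[\h]\otimes\tau$ and
generated by its lowest component $\tau$. Hence $\End_H(M(\tau))$ is
non-negatively graded, with only the scalars in degree $0$. Projection to degree
$0$ gives a character of $Z$, that is, a point $z_\tau\in\Upsilon^{-1}(0)$, and
$\m_{z_\tau}$ is a graded ideal.

Let $P_+\subset P$ and $Q_+\subset Q$ be the ideals of the origin. By
\cite[Proposition 4.3]{Go}, the module $M(\tau)/P_+M(\tau)$ has a simple head
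$L(\tau)$, which is graded, and every simple $H$--module killed by $P_+$ and
$Q_+$ is some $L(\tau)$. The centre acts on $L(\tau)$ through $z_\tau$. In
particular, $\Upsilon^{-1}(0)$ consists of the points $z_\tau$.

\subsection{}\label{euler}
Let $\lambda_s$ be the nontrivial eigenvalue of $s$ on $\h^*$. If $\{x_i\}$ and
$\{y_i\}$ are dual bases of $\h^*$ and $\h$, then the Euler element
$\sum_ix_iy_i-\sum_{s}\frac{2c(s)}{1-\lambda_s}s$ lies in $Z$. Its value at
$z_\tau$ is
$$-\sum_{s\in S}\frac{2c(s)}{1-\lambda_s}\,\frac{\mathrm{tr}(s,\tau)}{\dim\tau}.$$
We call $c$ \emph{generic} if it lies outside a suitable finite union of
hyperplanes. Thus for generic $c$, an equality $z_\tau=z_\chi$ forces
$\mathrm{tr}(s,\tau)/\dim\tau=\mathrm{tr}(s,\chi)/\dim\chi$ for every $s\in S$.

\section{A group of automorphisms}
\subsection{}\label{flows}
For $F\in Z$, let $\xi_F=\{F,-\}$ be its Hamiltonian vector field. If
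$\phi\in P$ and $f\in Q$, then $[y,\phi]=t\,\partial_y\phi$ and
$[f,x]=t\,\partial_xf$ in $\mathbf H$. It follows that $\xi_\phi$ and $\xi_f$
extend to locally nilpotent derivations of $H$, whose exponentials fix $W$ and
are given by
\begin{align*}
\exp(\xi_\phi)&:\quad x\mapsto x,\quad y\mapsto y-\partial_y\phi,\\
\exp(\xi_f)&:\quad x\mapsto x+\partial_xf,\quad y\mapsto y.
\end{align*}
\begin{defn}
Let $G$ be the group of Poisson automorphisms of $X$ generated by the
$\exp(\xi_F)$ with $F\in P\cup Q$. Two points $z,z'\in X$ are \emph{separated} if
$\Upsilon(gz)\neq\Upsilon(gz')$ for some $g\in G$.
\end{defn}
Since $\Upsilon$ has degree $|W|$, each point is separated from all but at most
$|W|-1$ of the other points. The group $G$ preserves every Poisson ideal, and
therefore every leaf. We say that $G$ is \emph{infinitely transitive} on an
infinite orbit if, for every $k$, it is transitive on ordered $k$--tuples of
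distinct points of that orbit.

\subsection{}\label{mainthm}
Our main result is the following.
\begin{thm}
Let $W$ be any finite complex reflection group and let $c$ be any parameter.
\begin{enumerate}
\item For each $G$--orbit $O\subset X$, there is a parabolic subgroup $W'$ such
that $\dim O=2\dim\h^{W'}$ and $\overline O$ is an irreducible component of
$\Upsilon^{-1}(Y_{W'}\times Y^*_{W'})$. In particular, $G$ has finitely many
orbits.
\item Each orbit is a symplectic submanifold of the leaf containing it.
\item Suppose that $z_1,\ldots,z_k$ are pairwise separated, that
$z'_1,\ldots,z'_k$ are pairwise separated, and that $z'_i\in Gz_i$ for each $i$.
Then there is $g\in G$ with $gz_i=z_i'$ for all $i$.
\item There is a dense open orbit $X^\circ$. Its complement has codimension at
least two, and $G$ is infinitely transitive on $X^\circ$.
\item If $c=0$, then the orbits are the leaves and any two distinct points are
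separated. In particular, $G$ is infinitely transitive on the smooth locus of
$(\h\times\h^*)/W$.
\end{enumerate}
\end{thm}

\subsection{}
Some comments on the theorem and its proof may be helpful. Every element of $G$
extends to an automorphism of $H$, and there are finitely many simple
$H$--modules over each point of $X$. So part (1) implies that, up to twisting by
automorphisms, $H$ has only finitely many simple modules.

The idea of using interpolation to move several points independently is standard
in work on infinite transitivity, and we take it from \cite{AFKKZ} and
\cite{Ku}. In place of the matrix calculations of \cite{BW}, \cite{BEE} and
\cite{Ku}, we use the behaviour of the flows for large time. For $S_n$, this is
the classical fact that Calogero--Moser particles are asymptotically free.

\subsection{}
The proof is arranged as follows. Section \ref{algebraic} contains the facts we
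need about groups generated by flows. We study the flows for large time in
Sections \ref{interp} and \ref{asymp}, and deduce parts (1) and (2) in Sections
\ref{part1} and \ref{part2}. Part (3) is proved in Section \ref{part3}, part (4)
in Sections \ref{sepreg} and \ref{part4}, and part (5) in Section \ref{part5}.

\section{Groups generated by flows}\label{algebraic}
\subsection{}\label{orbitfacts}
Let $V$ be an affine variety and let $\Gamma$ be a group of automorphisms of $V$
generated by the one-parameter groups $\exp(u\xi)$, $u\in\C$, where $\xi$ runs
over a set $\mathcal N$ of locally nilpotent derivations. Suppose that
$\mathcal N$ is stable under conjugation by $\Gamma$. It is shown in
\cite[Section 1]{AFKKZ} that each $\Gamma$--orbit is smooth, irreducible and
locally closed, and that its tangent space at a point $v$ is spanned by the
vectors $\xi(v)$ with $\xi\in\mathcal N$.

\subsection{}\label{span}
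Let $\cF\subset Z$ be the linear span of the functions $F\circ g$ with
$F\in P\cup Q$ and $g\in G$. Let $\cF_P\subset\cF$ be the span of those with
$F\in P$. The field $\xi_{F\circ g}$ is a conjugate of $\xi_F$, so Section
\ref{orbitfacts} gives
$$T_z(Gz)=\{\xi_F(z):F\in\cF\}.$$
It also applies to the diagonal action of $G$ on $X^k$. There, the tangent space
to an orbit consists of the vectors $(\xi_F(z_1),\ldots,\xi_F(z_k))$ with
$F\in\cF$.

\section{Proof of Theorem \ref{mainthm}}
\subsection{}\label{interp}
For $f\in Q$, let $\nabla f:\h^*\to\h$ be its differential, so that
$x(\nabla f(\lambda))=(\partial_xf)(\lambda)$ for $x\in\h^*$. This map is
$W$--equivariant. We define $\nabla\phi:\h\to\h^*$ for $\phi\in P$ in the same
way. The lemmas in this section and the next remain true when the roles of $\h$
and $\h^*$ are exchanged, apart from a sign which will not matter.
\begin{lem}
Let $\lambda_1,\ldots,\lambda_k\in\h^*$ lie in distinct $W$--orbits, and let
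$v_i\in\h^{W_{\lambda_i}}$. Then there is $f\in Q$ with
$\nabla f(\lambda_i)=v_i$ for all $i$.
\end{lem}
\begin{proof}
The vector $wv_i$ depends only on the point $w\lambda_i$. Choose a polynomial on
$\h^*$ whose differential at $w\lambda_i$ is $wv_i$ for all $w$ and $i$, and
average it over $W$.
\end{proof}

\subsection{}\label{asymp}
The next lemma describes the flows for large time.
\begin{lem}
\leavevmode
\begin{enumerate}
\item Let $f\in Q$ and $0\neq\phi\in P$, and let $\phi_d$ be the homogeneous
component of $\phi$ of highest degree $d$. Then $\exp(u\xi_f)(\phi)$ is a
polynomial in $u$, in which the coefficient of $u^d$ is
$\phi_d\circ\nabla f\in Q$.
\item There is a morphism $\Psi:X\to\C^N$, with components in $\cF_P$, such that
$\Psi(z)=\Psi(z')$ if and only if $\Upsilon(z)=\Upsilon(z')$.
\item If $z$ and $z'$ are separated, then $p(gz)\ne p(gz')$ for some $g\in G$.
\end{enumerate}
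\end{lem}
\begin{proof}
Write $\phi$ as a polynomial in $x_1,\ldots,x_n$. By Section \ref{flows},
applying $\exp(u\xi_f)$ replaces each $x_i$ by $x_i+u\,\partial_{x_i}f$. A term
containing $u^d$ can only come from a monomial of degree $d$, by choosing the
second summand in every factor. This proves (1).

The coefficients of $\exp(u\xi_f)(\phi)$ are linear combinations of its values,
so $\phi_d\circ\nabla f\in\cF_P$. We claim that these functions distinguish the
points of $\h^*/W$. Let $\lambda$ and $\lambda'$ lie in different $W$--orbits,
with $\lambda\neq0$ say. Then $\dim\h^{W_\lambda}=\dim(\h^*)^{W_\lambda}>0$. By
Lemma \ref{interp}, there is $f\in Q$ with $\nabla f(\lambda)\neq0$ and
$\nabla f(\lambda')=0$. Some homogeneous element of $P_+$ does not vanish at
$\nabla f(\lambda)$, which proves the claim. Since $\h^*/W\times\h^*/W$ is
noetherian, finitely many of these functions suffice. Together with generators
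of $P$, they define the morphism $\Psi$ of (2).

Finally, suppose that $p(gz)=p(gz')$ for all $g$. Then each element of $\cF_P$
takes the same value at $gz$ and $gz'$. So $\Upsilon(gz)=\Upsilon(gz')$ by (2),
which proves (3).
\end{proof}

\subsection{Orbits}\label{part1}
For a closed subset $Y\subset\h/W$, let $C(Y)$ be the zero set of the highest
homogeneous components of the elements of $P$ which vanish on $Y$. These
components span the associated graded ideal, so $\dim C(Y)=\dim Y$. If the ideal
of $Y$ is homogeneous, then $C(Y)=Y$.
\begin{lem}
Let $z\in X$ and let $\lambda\in\h^*$ lie over $q(z)$. Let $Y(z)$ be the closure
of $\{p(\exp(\xi_f)z):f\in Q\}$. Then $Y_{W_\lambda}\subset C(Y(z))$. In
particular, $\dim Y(z)\ge\dim\h^{W_\lambda}$.
\end{lem}
\begin{proof}
Suppose that $\phi\ne0$ vanishes on $Y(z)$. Then $\exp(u\xi_f)(\phi)$ vanishes at
$z$ for all $u$ and $f$. By Lemma \ref{asymp}, we get
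$\phi_d(\nabla f(\lambda))=0$. By Lemma \ref{interp}, $\nabla f(\lambda)$ can be
any vector of $\h^{W_\lambda}$.
\end{proof}

Now let $O$ be an orbit. Let $Y$ and $Y^*$ be the closures of $p(O)$ and $q(O)$,
both of which are irreducible. There is a parabolic subgroup $W'$ such that every
point of a dense open subset of $Y^*$ has a preimage in $\h^*$ with stabiliser
$W'$. Then $Y^*\subset Y^*_{W'}$. Put $m=\dim\h^{W'}$. For $z$ in a dense open
subset of $O$, the lemma gives
$$\dim Y\ge\dim Y(z)\ge m\ge\dim Y^*.$$
Exchanging $\h$ and $\h^*$ gives $\dim Y^*\ge\dim Y$, so all these numbers are
equal. Hence $Y^*=Y^*_{W'}$. By symmetry, $Y=Y_{W''}$ for some parabolic subgroup
$W''$. Therefore $Y=C(Y)\supset Y_{W'}$, and comparing dimensions gives
$Y=Y_{W'}$.

For $z$ as above, we now have $Y(z)=Y$. The flows of elements of $Q$ do not
change $q$, so the closure of $\Upsilon(O)$ contains $Y\times\{q(z)\}$. Thus
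$\Upsilon(O)$ is dense in $Y_{W'}\times Y^*_{W'}$. Since $\Upsilon$ is finite,
both $O$ and $\Upsilon^{-1}(Y_{W'}\times Y^*_{W'})$ have dimension $2m$, and so
$\overline O$ is an irreducible component of the latter. There are finitely many
such components, and an orbit is determined by its closure because it is open in
it. This completes the proof of part (1).

\subsection{}\label{part2}
Part (2) is contained in the following lemma.
\begin{lem}
Let $O$ be an orbit, and let $\omega$ be the symplectic form on the leaf
containing $O$. For every $z\in O$, the form $\omega$ is nondegenerate on $T_zO$,
and $T_zO=\{\xi_F(z):F\in\cF_P\}$.
\end{lem}
\begin{proof}
Put $D_z=\{\xi_F(z):F\in\cF_P\}$, a subspace of $T_zO$. The form $\omega$ gives a
linear map $T_zO\to D_z^*$, whose kernel consists of the vectors killed by $dF$
for all $F\in\cF_P$. The morphism $\Psi$ of Lemma \ref{asymp} has finite fibres,
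so by generic smoothness its restriction to $O$ has injective differential at
some point. At such a point, $T_zO\to D_z^*$ is injective. Since $G$ preserves
$\omega$ and $\cF_P$, the same holds at every point of $O$. Comparing dimensions
gives $D_z=T_zO$, and then injectivity says that $\omega$ is nondegenerate on
$T_zO$.
\end{proof}

\subsection{Tuples of points}\label{part3}
We turn to part (3). Put $O_i=Gz_i$, and let
$\Omega\subset O_1\times\cdots\times O_k$ be the set of tuples whose entries are
pairwise separated. This set is $G$--stable, nonempty and open, and so it is
irreducible. It is therefore enough to show that every $G$--orbit $\Theta$ in
$\Omega$ is open.

Let $\Theta'\subset\Theta$ be the set of tuples whose entries have distinct
images under $p$. For each pair $i\neq j$, the corresponding condition defines an
open subset of $\Theta$, which is nonempty by Lemma \ref{asymp}(3). Since
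$\Theta$ is irreducible, $\Theta'$ is nonempty and open.

Let $\mathbf a=(a_1,\ldots,a_k)\in\Theta'$ and let $\phi\in P$. By the Chinese
remainder theorem, there is $\phi'\in P$ which agrees with $\phi$ to first order
at $p(a_1)$ and lies in the square of the maximal ideal of $p(a_j)$ for each
$j>1$. Applying Section \ref{span} to $\phi'$, we get
$$(\xi_\phi(a_1),0,\ldots,0)\in T_{\mathbf a}\Theta.$$
Now fix $\mathbf a\in\Theta'$. If $g\in G$ and $g\mathbf a\in\Theta'$, we may use
this statement at $g\mathbf a$ and transport it back by $g^{-1}$. The result is
\begin{equation}\label{tangent}
(\xi_{\phi\circ g}(a_1),0,\ldots,0)\in T_{\mathbf a}\Theta.
\end{equation}

In fact (\ref{tangent}) holds for every $g\in G$. To see this, write
$g=\exp(\xi_{F_1})\cdots\exp(\xi_{F_r})$ with $F_i\in P\cup Q$, and put
$g_u=\exp(u\xi_{F_1})\cdots\exp(u\xi_{F_r})$. The set of $u\in\C$ with
$g_u\mathbf a\in\Theta'$ is Zariski open and contains $0$. The vector
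$\xi_{\phi\circ g_u}(a_1)$ depends polynomially on $u$. So (\ref{tangent}) holds
for all the $g_u$, including $g_1=g$.

By Lemma \ref{part2}, the vectors $\xi_{\phi\circ g}(a_1)$ span $T_{a_1}O_1$. The
same argument applies to each entry of the tuple, so
$T_{\mathbf a}\Theta=\bigoplus_iT_{a_i}O_i$. Hence $\Theta$ is open, and part (3)
follows.

\subsection{}\label{sepreg}
For part (4), we need a supply of separated points.
\begin{lem}
A point of $\Xreg$ is separated from every other point of $X$.
\end{lem}
\begin{proof}
Suppose that $z\in\Xreg$ is not separated from $z'$. Then $p(z)=p(z')$. In the
coordinates of Section \ref{dunkl}, we may therefore represent $z$ and $z'$ by
$(b,\eta)$ and $(b,\eta')$ with $b\in\hreg$. For $\phi\in P$, the automorphism
$\exp(u\xi_\phi)$ fixes $\C[\hreg]*W$, so it acts by
$(b,\eta)\mapsto(b,\eta+uv)$, where $v=-\nabla\phi(b)$. By Lemma \ref{interp}, we
may choose $\phi$ so that $W_v$ is trivial.

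Let $f\in Q$ be a homogeneous polynomial of degree $d\ge1$. As a function on
$\Xreg$, it takes the same value at $(b,\eta+uv)$ and $(b,\eta'+uv)$ for all $u$.
By Section \ref{dunkl}, the coefficient of $u^{d-1}$ in the first of these values
is $\eta(\nabla f(v))$ plus a term independent of $\eta$. Hence $\eta-\eta'$
vanishes on $\nabla f(v)$. These vectors span $\h$ by Lemma \ref{interp}, so
$\eta=\eta'$.
\end{proof}

\subsection{}\label{part4}
By part (1), the irreducible variety $X$ is a finite union of orbits, all of
even dimension. So one orbit $X^\circ$ is dense and open, and the others have
dimension at most $2n-2$. The orbit $X^\circ$ meets $\Xreg$, and the relation of
being separated is preserved by $G$. By Lemma \ref{sepreg}, each point of
$X^\circ$ is therefore separated from every other point of $X$. Part (4) now
follows from part (3).

\subsection{}\label{part5}
Finally, suppose that $c=0$. Then $X=(\h\times\h^*)/W$, and the generators of $G$
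are induced by the $W$--equivariant automorphisms
$$(b,\lambda)\mapsto(b+\nabla f(\lambda),\lambda),\qquad
(b,\lambda)\mapsto(b,\lambda-\nabla\phi(b)).$$
Let $z$ be the image of $(b,\lambda)$ and put $W'=W_b\cap W_\lambda$. The leaf
through $z$ is the image of the set of points with stabiliser $W'$
\cite[Section 7]{BG}. It is irreducible of dimension $2\dim\h^{W'}$. A general
point of $b+\h^{W_\lambda}$ has stabiliser $W'$, and its image lies in $p(Gz)$ by
Lemma \ref{interp}. So Section \ref{part1} gives $\dim Gz\ge2\dim\h^{W'}$. Thus
every orbit is open in its leaf, and hence is the whole leaf.

Suppose that $z$ is not separated from $z'$. We may represent $z'$ by
$(b,\lambda')$. By Lemma \ref{interp}, for each $v\in(\h^*)^{W_b}$ there is
$w\in W$ with $w(\lambda+v)=\lambda'+v$. A vector space over $\C$ is not a finite
union of proper affine subspaces, so one $w$ works for all $v$. Then
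$w\lambda=\lambda'$, and $w$ fixes $(\h^*)^{W_b}$ pointwise, so $w\in W_b$. Hence
$z=z'$. Together with part (3), this proves part (5). \qed

\section{Characterisations of the dense orbit}
\subsection{}\label{charthm}
Let $R$ be the Poisson subalgebra of $Z$ generated by $P$ and $Q$. For Weyl groups
and $c=0$, the question of whether $R=Z$ goes back to Wallach \cite{Wa}. Its
analogue for invariant differential operators was settled by Levasseur and
Stafford \cite{LS}. We now relate it to the orbit $X^\circ$.

The space $\cF$ is $G$--stable, and is spanned by functions $F$ for which
$\xi_F$ is locally nilpotent with flow contained in $G$. It is therefore closed
under the bracket. Also $R$ is $G$--stable, so $\cF\subset R$. It follows that
$\cF$ generates $R$ as a commutative algebra. Since
$P\otimes Q\subset R\subset Z$, the algebra $R$ is finitely-generated and the
morphism $\pi:X\to\Spec R$ is finite.
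\begin{thm}
For a point $z\in X$, the following are equivalent.
\begin{enumerate}
\item $z\in X^\circ$.
\item $gz\in\Xreg$ for some $g\in G$.
\item The morphism $p$ is smooth at $gz$ for some $g\in G$.
\item $X$ is smooth at $z$, and $\pi$ is an isomorphism over a neighbourhood of
$\pi(z)$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $X^\circ$ is dense, (1) implies (2), and (2) implies (3) by Section
\ref{dunkl}.

Assume (3). Then $X$ is smooth, hence symplectic, at $gz$, and the vectors
$\xi_\phi(gz)$ with $\phi\in P$ span a subspace of $T_{gz}(Gz)$ of dimension $n$.
This subspace is isotropic because $\{P,P\}=0$. Since $Gz$ is symplectic,
$\dim Gz=2n$, and (1) holds.

Assume (1). Then $X$ is smooth at $z$, and by Section \ref{span} the
differentials of the elements of $\cF$ span $T^*_zX$. By Section \ref{part4}, the
elements of $\cF$ distinguish $z$ from every other point. So the scheme-theoretic
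fibre of $\pi$ through $z$ is a single reduced point. By Nakayama's lemma, the
finite $R$--module $Z/R$ vanishes near $\pi(z)$, which gives (4).

Lastly, if (4) holds, then the differentials of the elements of $\cF$ span
$T_z^*X$. Their Hamiltonian vectors then span $T_zX$, so $Gz$ is open.
\end{proof}

\subsection{}\label{wallach}
Since $Z$ is normal, Theorems \ref{mainthm} and \ref{charthm} give the following.
\begin{cor}
For every $W$ and $c$, the ring $Z$ is the normalisation of $R$, and the support
of the $R$--module $Z/R$ has codimension at least two.
\end{cor}

\section{The Calogero--Moser space in the generic case}
\subsection{}\label{generic}
It remains to decide whether $X^\circ$ is always the whole smooth locus. We use
the Shephard--Todd names for the exceptional groups. Recall from \cite{Be1} that,
apart from the symmetric groups and the groups $G(m,1,n)$, the only irreducible
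group for which $X$ can be smooth is $G_4$.
\begin{thm}
Suppose that $c$ is generic.
\begin{enumerate}
\item For every $W$, the complement of $X^\circ$ has codimension at least four.
\item If $W=G_4$, then $G$ is infinitely transitive on $X$, and $R=Z$.
\item If $W=G_{16}$, then $G$ fixes a smooth point of $X$. In particular, $G$ is
not transitive on the smooth locus, and $R\ne Z$.
\end{enumerate}
\end{thm}

\subsection{}
We prove part (1) using Bellamy's factorisation theorem \cite{Be2}. This states
that, for $b\in\h$, the scheme-theoretic fibre of $p$ over the image of $b$ is
isomorphic to the zero fibre of the corresponding morphism for the group $W_b$
acting on $\h$, with the parameter obtained by restricting $c$.

Suppose that $O$ is an orbit of dimension $2n-2$. By Section \ref{part1}, $p(O)$
contains the image of a point $b$ with $\dim\h^{W_b}=n-1$. Then $W_b$ is cyclic,
of order $\ell$ say. Its Calogero--Moser space is the product of $\C^2$ with the
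surface
$$UV=(T-a_1)\cdots(T-a_\ell).$$
Here $U$ and $V$ are nonzero multiples of $x^\ell$ and $y^\ell$, the element $T$
is the Euler element in rank one, and the $a_i$ are its values on the $\ell$
standard modules. Different elements of $W_b$ have different determinants, so
they are not conjugate in $W$. Hence the restriction of $c$ is generic, and the
$a_i$ are distinct by Section \ref{euler}. The zero fibre is given by the
vanishing of $U$ and of one coordinate on $\C^{2}$ for each dimension of
$\h^{W_b}$, there being one such factor $\C^2$ for each dimension. So it is a
disjoint union of $\ell$ reduced affine spaces. Since $p$ is flat, it is smooth
along this fibre. Theorem \ref{charthm} then gives $O=X^\circ$, a contradiction.

\subsection{}\label{single}
For the other two parts, we study the points $z_\chi$. In the next lemma, the
smoothness statement is due to Gordon \cite{Go}, and the polynomial ring in the
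proof was studied by Bellamy \cite{Be3}. We include the arguments. Let
$d_1,\ldots,d_n$ be the degrees of $W$.
\begin{lem}
Let $\chi\in\irrep(W)$, and suppose that $z_\tau\ne z_\chi$ for all
$\tau\ne\chi$. Put $z=z_\chi$.
\begin{enumerate}
\item $X$ is smooth at $z$, and $\m_z/\m_z^2$ has a homogeneous basis with
degrees $\pm e_1,\ldots,\pm e_n$, where the $e_i$ are positive integers and
$e_1\cdots e_n=|W|/\dim\chi$.
\item If $G$ fixes $z$, then $\dim\chi\ge2^n$.
\item If $e_i\ne d_j$ for all $i$ and $j$, then $G$ fixes $z$.
\end{enumerate}
\end{lem}
\begin{proof}
By Section \ref{standard}, $L(\chi)$ is the only simple $H$--module killed by
$\m_z$. The module $He/\m_zHe$ is nonzero and is generated by the image of $e$,
so $eL(\chi)\neq0$. Writing $H_z$ for the localisation at $\m_z$, we get
$H_zeH_z=H_z$. So $H_z$ is Morita equivalent to $eH_ze\cong Z_z$. Thus $Z_z$ has
finite global dimension, and $X$ is smooth at $z$.

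Put $M=M(\chi)$. The module $M/\m_zM$ has a simple head. Under the Morita
equivalence it corresponds to $eM/\m_zeM$, which is therefore one-dimensional.
The image $E$ of $Z$ in $\End_\C(eM)$ is a connected graded algebra, whose ideal
$E_+$ of elements of positive degree is the image of $\m_z$. By the graded
Nakayama lemma, $eM\cong E$. But $eM=(\C[\h]\otimes\chi)^W$ is a free $P$--module
of rank $\dim\chi$. In particular, $E$ has Krull dimension $n$.

The bracket gives a symplectic form of degree $0$ on $\m_z/\m_z^2$, so the part
of this space of positive degree has dimension at most $n$. This part maps onto
$E_+/E_+^2$. It follows that it has dimension exactly $n$, and that $E$ is a
polynomial ring on generators of the same degrees $e_1,\ldots,e_n$. The
remaining degrees in $\m_z/\m_z^2$ are their negatives. Comparing the Hilbert
series of $E$ and $P$ gives
$$\dim\chi=\frac{d_1\cdots d_n}{e_1\cdots e_n}=\frac{|W|}{e_1\cdots e_n},$$
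which proves (1).

Since $X$ is symplectic at $z$, the group $G$ fixes $z$ if and only if the basic
invariants in $P$ and in $Q$ all lie in $\m_z^2$. If they do, then $P_+E$ is
generated by a regular sequence of $n$ elements of $E_+^2$. The length of such a
complete intersection is at least the product of the orders of vanishing of its
equations. So $\dim\chi=\dim E/P_+E\ge2^n$, proving (2). The basic invariants have
degrees $\pm d_j$, so under the hypothesis of (3) their images in $\m_z/\m_z^2$
are zero. This proves (3).
\end{proof}

\subsection{}
Let $W=G_4$, so that $n=2$, and let $s$ be a reflection, which has order $3$.
There are seven irreducible representations: the three linear characters, the
three twists of $\h$ by them, and $\mathrm{Sym}^2\h$. The multiplicities of the
three cube roots of unity as eigenvalues of $s$ are, respectively, the cyclic
shifts of $(1,0,0)$, the cyclic shifts of $(1,1,0)$, and $(1,1,1)$. No two of
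these are proportional. So, as in \cite{Be1}, Section \ref{euler} shows that the
points $z_\chi$ are distinct.

An orbit of dimension $0$ is a fixed point lying in $\Upsilon^{-1}(0)$, by
Theorem \ref{mainthm}(1). Since every $\chi$ has dimension less than $4$, Lemma
\ref{single}(2) shows that there is no such orbit. There is no orbit of dimension
$2$ by Theorem \ref{generic}(1). Hence $X=X^\circ$, and Theorem \ref{generic}(2)
follows from Theorems \ref{mainthm} and \ref{charthm}.

\subsection{}
Now let $W=G_{16}$. This is the direct product, inside $GL_2(\C)$, of the binary
icosahedral group and the group of scalar fifth roots of unity. It has order
$600$ and degrees $20$ and $30$. The irreducible representations of the binary
icosahedral group have dimensions $1,2,2,3,3,4,4,5,6$, the last being
$\mathrm{Sym}^5\h$. Put $\chi=\mathrm{Sym}^5\h$.

Let $s$ be a reflection, with eigenvalues $1$ and $\zeta$ on $\h$, where $\zeta$
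is a primitive fifth root of unity. The eigenvalues $1,\zeta,\ldots,\zeta^4$ of
$s$ on $\chi$ have multiplicities $(2,1,1,1,1)$. Suppose that $z_\tau=z_\chi$.
Every nontrivial power of $s$ is a reflection, so by Section \ref{euler} the
multiplicities for $\tau$ are proportional to $(2,1,1,1,1)$. Then $6$ divides
$\dim\tau$, so $\tau=\chi\otimes\det^j$ for some $0\le j\le4$. The repeated
eigenvalue of $s$ on this representation is $\zeta^j$, so $j=0$. Thus Lemma
\ref{single} applies to $\chi$. The point $z_\chi$ is smooth, and
$$e_1e_2=600/6=100.$$

The group $W$ contains the scalar tenth roots of unity. Conjugation by such a
scalar $\varepsilon$ multiplies an element of $H$ of degree $k$ by
$\varepsilon^{-k}$, and it fixes $Z$. So every degree occurring in $Z$ is
divisible by $10$, and therefore $e_1=e_2=10$. This is not a degree of $W$, so
$G$ fixes $z_\chi$ by Lemma \ref{single}(3). In particular
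$z_\chi\notin X^\circ$, and $R\neq Z$ by Theorem \ref{charthm}. This completes the
proof of Theorem \ref{generic}. \qed

\begin{rem}
We have not classified the pairs $(W,c)$ for which every leaf is a single
$G$--orbit. Nor do we know whether, for $G_{16}$, the full automorphism group of
$X$ is transitive on the smooth locus.
\end{rem}

\end{document}
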